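\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\grade}{grade}
\DeclareMathOperator{\pd}{pd}
\newcommand{\cR}{\mathcal R}
\newcommand{\bX}{\mathbf X}
\newcommand{\bt}{\mathbf t}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fj}{\mathfrak j}
\newcommand{\fq}{\mathfrak q}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{data}[theorem]{Data}
\newtheorem{remarks}[theorem]{Remarks}
\newtheorem{chunk}[theorem]{}
\numberwithin{equation}{theorem}

\begin{document}

\title[An alternating matrix and a vector, revisited]{An alternating matrix and a vector,\\ by way of one isomorphism of ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}
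\subjclass[2020]{Primary 13H10; Secondary 13C40}

\begin{abstract}
Let $\bX$ be a generic alternating matrix of size at least four and $\bt$ be a generic row vector, over any commutative Noetherian ring. Kustin proved that $J=\Pf_4(\bX)+I_1(\bt\bX)$ is a perfect Gorenstein ideal whose grade exceeds that of $\Pf_4(\bX)$ by two. We give a short proof. Modulo the Pfaffians and the first entry of $\bt\bX$, the ideal $J$ is isomorphic to the ideal generated by the first row of $\bX$. The latter ideal defines a Pfaffian ring of smaller size, and the Gorenstein property passes across the isomorphism.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction.}

Ramos and Simis \cite{RS} extended the algebras of Aluffi \cite{Al} from ideals to modules. Their description of the Aluffi algebra of the derivations of a smooth projective hypersurface rests on a theorem of Kustin \cite{K}, which answered a question of theirs. This note gives a simpler proof of that theorem.

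Fix a commutative Noetherian ring $R_0$ and an integer $f\ge 4$. Let $\bX$ be a generic $f\times f$ alternating matrix, $\bt$ be a generic $1\times f$ matrix, and $\cR$ be the polynomial ring over $R_0$ in their entries. Let $J=\Pf_4(\bX)+I_1(\bt\bX)$ be generated by the Pfaffians of the principal $4\times4$ submatrices of $\bX$ and the entries of $\bt\bX$. Kustin's result \cite[Thm.~4.8]{K}, which is Theorem~\ref{main} below, says that $J$ is a perfect Gorenstein ideal of grade $\binom{f-2}2+2$.

Our argument compares the two row vectors
$$(x_{1,1},\dots,x_{1,f})\qquad\text{and}\qquad (y_1,\dots,y_f)=\bt\bX .$$
They are proportional over the ring $B=\cR/(\Pf_4(\bX),y_1)$, and so their entries generate isomorphic ideals of $B$. The first ideal defines a Pfaffian ring of size $f-1$. The second defines $\cR/J$. The main ingredient, Lemma~\ref{transfer}, carries perfection and the Gorenstein property from the first to the second. Apart from textbook homological algebra, the only input is the classical fact that $\Pf_4(\bX)$ is a Gorenstein ideal.

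The proof in \cite{K} starts from the same classical fact, together with the perfection and primality of a family of Schubert ideals. It shows that the column space of $\bX$ modulo $\Pf_4(\bX)$ is a perfect module, and then that $J$ is a Bourbaki ideal of this module. Each step requires proving that a four-term complex is exact. None of this is needed here. One could also approach the theorem through the variety of flags consisting of a plane inside a hyperplane, whose multihomogeneous coordinate ring over a field is known to be Gorenstein; see \cite[Prop.~3.2]{F} and the references given there. That route calls on the standard monomial theory of flag varieties, which we do not use.

The mechanism of Lemma~\ref{transfer} is due to Kustin and Miller \cite{KM}. Our treatment follows Papadakis and Reid \cite[Thm.~1.5, Steps 2 and 3]{PR}. G\"unt\"urk\"un and Nagel \cite{GN} interpret the construction as an elementary biliaison, and De~Negri and Gorla \cite{DG} study Pfaffian ideals by means of biliaison. In \cite{KM,PR,GN} the isomorphism of ideals is built from a generator of a canonical module. Here the isomorphism is given in advance and must be recognized as such a generator. What we contribute is the choice of ideals and a test, hypothesis (ii) of Lemma~\ref{transfer}, which makes the recognition immediate. Finally, the introduction to \cite{RS} reports that Goto proposed another approach to the theorem, through Gorenstein ideals of codimension one in Cohen--Macaulay rings. We have not seen his argument and cannot say how far it overlaps with ours.

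\section{Conventions, notation, and preliminary facts.}

Rings are non-zero, commutative, and Noetherian, and modules are finitely generated. An ideal is {\em faithful} if its annihilator is zero or, equivalently, if it contains a regular element.

\subsection{Gorenstein ideals.}

\begin{chunk}\label{def}
The {\em grade} of a proper ideal $\fa$ of a ring $P$ is the least $g$ with $\Ext^g_P(P/\fa,P)\neq0$. It is at most $\pd_PP/\fa$, and $\fa$ is {\em perfect} when equality holds. As in \cite{K}, a {\em Gorenstein ideal} of grade $g$ is a perfect ideal $\fa$ of grade $g$ for which $\Ext_P^g(P/\fa,P)$ is cyclic. The quotient of a Gorenstein ring by a Gorenstein ideal is a Gorenstein ring \cite[Thms.~2.1.5 and 3.3.7]{BH}.
\end{chunk}

\begin{chunk}\label{facts}
Let $\fb$ be a Gorenstein ideal of grade $g$ in $P$, and let $B=P/\fb$. We recall four standard facts.
\begin{enumerate}[\rm(a)]
\item If $M$ is a $B$-module, then $\Ext^i_P(M,P)=0$ for $i<g$, and there is a natural isomorphism $\Ext^g_P(M,P)\cong\Hom_B(M,B)$.
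\item A proper ideal $\fa\supseteq\fb$ has grade greater than $g$ if and only if $\fa B$ is faithful.
\item If $\varphi:M\to B$ is an injection of $B$-modules with cokernel $C$, then
$$\Ext^{g+1}_P(C,P)\cong\Hom_B(M,B)/B\varphi .$$
\item If $z\in P$ is regular on $B$ and $(\fb,z)\ne P$, then $(\fb,z)$ is a Gorenstein ideal of grade $g+1$.
\end{enumerate}
The vanishing in (a) holds because $\fb M=0$. It makes $\Ext^g_P(-,P)$ left exact on $B$-modules, so this functor is $\Hom_B(-,\omega)$ with $\omega=\Ext^g_P(B,P)$. The cyclic $B$-module $\omega$ has zero annihilator, since perfection gives $\Ext^g_P(\omega,P)\cong B$. Thus $\omega\cong B$. Fact (b) is the case $M=P/\fa$ of (a). Fact (c) follows from (a) and the long exact sequence of $\Ext$, since $\Ext_P^{g+1}(B,P)=0$. For (d), the sequence $0\to B\xrightarrow{z}B\to B/zB\to0$ gives $\pd_PB/zB\le g+1$; now use (b) and (c).
\end{chunk}

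\begin{chunk}\label{mccoy}
We use McCoy's theorem in the following form. An ideal of a polynomial ring $S[T_1,\dots,T_m]$ is faithful if the coefficients of its elements generate a faithful ideal of $S$. Indeed, each associated prime of the polynomial ring is extended from an associated prime of $S$.
\end{chunk}

\subsection{Pfaffians.}

If an alternating matrix has size less than four, then its ideal $\Pf_4$ is zero.

\begin{theorem}[{\cite[Thms.~12 and 17]{KL}, \cite{Av}}]\label{classical}
Let $\mathbf Y$ be a generic $n\times n$ alternating matrix over a ring $S$, with $n\ge2$. Then $\Pf_4(\mathbf Y)$ is a Gorenstein ideal of $S[\mathbf Y]$ of grade $\binom{n-2}2$.
\end{theorem}

For $S=\mathbb Z$, the cited results say that the ideal is prime and perfect of this grade $g$, and that the quotient $A$ is a Gorenstein ring. The passage to arbitrary $S$ is routine. The ring $A$ is faithfully flat over $\mathbb Z$, so perfection and grade survive base change \cite[Prop.~3.2 and Thm.~3.3]{BV}. The graded invertible $A$-module $\Ext^g_{\mathbb Z[\mathbf Y]}(A,\mathbb Z[\mathbf Y])$ is cyclic by Nakayama's lemma. As the cokernel of the last map of a dualized resolution, it commutes with base change.

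\subsection{The data.}

\begin{data}\label{data}
Let $R_0$ be a ring and $f\ge3$ be an integer. Let $\bX=(x_{i,j})$ be the generic $f\times f$ alternating matrix, so that $x_{i,i}=0$ and $x_{j,i}=-x_{i,j}$. Let $\bt=(t_1,\dots,t_f)$ be a row of new indeterminates and $\cR=R_0[\bX,\bt]$. Write $y_j=\sum_it_ix_{i,j}$ and $c=\binom{f-2}2$, and define the following ideals of $\cR$:
\begin{align*}
I&=\Pf_4(\bX), & J&=I+(y_1,\dots,y_f),\\
\fb&=I+(y_1), & \fq&=I+(x_{1,2},\dots,x_{1,f}).
\end{align*}
Notice that $\fb\subseteq J\cap\fq$. Let $B=\cR/\fb$. Let $\bX'$ be $\bX$ without its first row and column, and let $\bt'=(t_2,\dots,t_f)$.
\end{data}

\section{The key ingredient.}

\begin{lemma}\label{transfer}
Let $\fb\subseteq\fq$ be Gorenstein ideals of grades $g$ and $g+1$, respectively, in a ring $P$, and let $\fj\supseteq\fb$ be a proper ideal. Assume that
\begin{enumerate}[\rm(i)]
\item the modules $\fj/\fb$ and $\fq/\fb$ are isomorphic, and
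\item $\fj$ contains a regular sequence of length two on $P/\fq$.
\end{enumerate}
Then $\fj$ is a Gorenstein ideal of grade $g+1$.
\end{lemma}

\begin{proof}
Put $B=P/\fb$ and $Q=\fq/\fb$. Let $\iota:Q\to B$ be the inclusion and $\varphi:Q\to B$ be an injection with image $\fj/\fb$. There are exact sequences
$$0\to Q\xrightarrow{\ \iota\ }B\to P/\fq\to0\qquad\text{and}\qquad 0\to Q\xrightarrow{\ \varphi\ }B\to P/\fj\to0 .$$
The first gives $\pd_PQ\le g$, and then the second gives $\pd_PP/\fj\le g+1$. By \ref{facts}(b), $Q$ is faithful. Hence so is $\fj/\fb\cong Q$, and $\grade\fj\ge g+1$. Therefore $\fj$ is perfect of grade $g+1$.

Let $H=\Hom_B(Q,B)$. By \ref{facts}(c),
$$H/B\iota\cong\Ext_P^{g+1}(P/\fq,P)\qquad\text{and}\qquad H/B\varphi\cong\Ext_P^{g+1}(P/\fj,P).$$
In particular, $H/B\iota$ is a cyclic $B/Q$-module. Choose $\psi\in H$ whose class generates it, and write $\varphi=a\psi+b\iota$ with $a,b\in B$. Then
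$$\fj/\fb=\varphi(Q)\subseteq aB+Q .$$
By (ii), the ideal of $B/Q$ generated by $a$ contains a regular sequence of length two. A proper principal ideal has grade at most one, so $a$ is a unit in $B/Q$. Hence the class of $\varphi$ generates $H/B\iota$; that is, $H=B\iota+B\varphi$. It follows that $H/B\varphi$ is cyclic.
\end{proof}

\section{The main theorem.}

Lemmas~\ref{regular} and \ref{iso} supply the hypotheses of Lemma~\ref{transfer}. We allow $f=3$ because Lemma~\ref{regular} will be applied to $\bX'$ as well as to $\bX$.

\begin{lemma}\label{regular}
In the setting of Data~{\rm\ref{data}}, the following hold.
\begin{enumerate}[\rm(a)]
\item The ideal $\fq$ is Gorenstein of grade $c+2$.
\item The element $y_1$ is regular on $\cR/I$, and $\fb$ is Gorenstein of grade $c+1$.
\item The ideals $\fq B$ and $JB$ are faithful. In particular, $(y_1,\dots,y_f)$ contains a regular sequence of length two on $\cR/I$.
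\end{enumerate}
\end{lemma}

\begin{proof}
(a) Each Pfaffian which involves the index $1$ lies in $(x_{1,2},\dots,x_{1,f})$. Hence
\begin{equation}\label{q}\fq=\Pf_4(\bX')+(x_{1,2},\dots,x_{1,f}).\end{equation}
The listed indeterminates do not occur in $\bX'$. By Theorem~\ref{classical} and \ref{facts}(d), $\fq$ is Gorenstein of grade $\binom{f-3}2+f-1=c+2$.

(b) The ideal $I$ is Gorenstein of grade $c$ by Theorem~\ref{classical}, so $\fq/I$ is faithful by (a) and \ref{facts}(b). View $\cR/I$ as a polynomial ring in $t_1,\dots,t_f$. The coefficients of $y_1=-\sum_jx_{1,j}t_j$ generate $\fq/I$, so $y_1$ is regular by \ref{mccoy}. Now apply \ref{facts}(d).

(c) The ideal $\fq B$ is faithful by (a), (b), and \ref{facts}(b). The generators of $\fb$ do not involve $t_1$, so $B$ is a polynomial ring in $t_1$. The coefficient of $t_1$ in $y_j$ is $x_{1,j}$, and these coefficients generate $\fq B$. Thus $JB$ is faithful by \ref{mccoy}. For the regular sequence, take $y_1$ followed by an element of $(y_1,\dots,y_f)$ which is regular on $B$.
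\end{proof}

\begin{lemma}\label{iso}
In the setting of Data~{\rm\ref{data}}, there is an isomorphism of $B$-modules $\fq B\to JB$ which sends $x_{1,j}$ to $y_j$ for all $j$.
\end{lemma}

\begin{proof}
The expression $x_{i,1}x_{j,k}-x_{i,j}x_{1,k}+x_{i,k}x_{1,j}$ is, up to sign, a generator of $I$ when $i,1,j,k$ are distinct, and it is zero otherwise. Multiply by $t_i$ and sum over $i$ to obtain
$$y_1x_{j,k}-y_jx_{1,k}+y_kx_{1,j}\in I .$$
Thus $x_{1,k}y_j=y_kx_{1,j}$ in $B$. Consequently, for all $b_1,\dots,b_f\in B$ and all $k$,
$$x_{1,k}\sum_jb_jy_j=y_k\sum_jb_jx_{1,j}.$$
The $x_{1,k}$ generate a faithful ideal of $B$, and so do the $y_k$, by Lemma~\ref{regular}(c). Therefore $\sum_jb_jy_j=0$ if and only if $\sum_jb_jx_{1,j}=0$. The two generating sets have the same relations, which proves the lemma.
\end{proof}

\begin{theorem}[Kustin]\label{main}
Let $R_0$ be any commutative Noetherian ring and let $f\ge4$. Then the ideal $J$ of Data~{\rm\ref{data}} is perfect and Gorenstein of grade $\binom{f-2}2+2$. If the ring $R_0$ is Gorenstein, then so is $\cR/J$.
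\end{theorem}

\begin{proof}
We apply Lemma~\ref{transfer} with $P=\cR$, $\fj=J$, and $g=c+1$. The ideals $\fb$ and $\fq$ are as required by Lemma~\ref{regular}, and hypothesis (i) is Lemma~\ref{iso}. By (\ref{q}),
$$\cR/\fq=R_0[t_1][\bX',\bt']/\Pf_4(\bX'),$$
and the image of $J$ in this ring is generated by the entries of $\bt'\bX'$. Since $f-1\ge3$, Lemma~\ref{regular}(c) applies to $\bX'$ and $\bt'$ over the base ring $R_0[t_1]$. This gives hypothesis (ii). The last assertion follows from \ref{def}.
\end{proof}

\section{A consequence of the proof.}

Suppose that $R_0$ is a field and that every indeterminate has degree one. Write $h_n(z)/(1-z)^{2n-3}$ for the Hilbert series of $R_0[\mathbf Y]/\Pf_4(\mathbf Y)$, where $\mathbf Y$ is a generic $n\times n$ alternating matrix.

\begin{corollary}
If $R_0$ is a field and $f\ge 4$, then the Hilbert series of $\cR/J$ is
$$\frac{(1+z)\,h_f(z)+z\,h_{f-1}(z)}{(1-z)^{3f-5}} .$$
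\end{corollary}

\begin{proof}
The isomorphism of Lemma~\ref{iso} raises degrees by one. The Hilbert series therefore satisfy
$$H_{\cR/J}=H_B-z\,(H_B-H_{\cR/\fq})=(1-z)H_B+zH_{\cR/\fq}.$$
Lemma~\ref{regular}(b) gives $H_B=(1-z^2)h_f/(1-z)^{3f-3}$, and (\ref{q}) gives $H_{\cR/\fq}=h_{f-1}/(1-z)^{3f-5}$.
\end{proof}

For example, the $h$-vector of $\cR/J$ is $(1,3,1)$ when $f=4$ and $(1,5,5,1)$ when $f=5$.

\section{Remarks.}

\begin{remarks}
\begin{enumerate}[\rm(a)]
\item The assumption $f\ge4$ is used only to verify hypothesis (ii) of Lemma~\ref{transfer}. When $f=3$, one may take $\psi(x_{1,2})=t_3$ and $\psi(x_{1,3})=-t_2$. Then $\varphi=t_1\iota-x_{2,3}\psi$, and the coefficient of $\psi$ is not a unit. In this case $J$ is the ideal of maximal minors of a generic $2\times3$ matrix, which is perfect but not Gorenstein. So (ii) cannot be dropped.

\item Write $B=B_0[t_1]$, as in the proof of Lemma~\ref{regular}(c). Then
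$$\cR/J=B_0[t_1]\Big/\Big(t_1x_{1,j}+\sum_{i\ge2}t_ix_{i,j}\ \Big|\ 2\le j\le f\Big).$$
These equations have the form of a Kustin--Miller unprojection \cite{KM,PR} of the ideal $(x_{1,2},\dots,x_{1,f})$ of $B_0$, with $t_1$ as the unprojection variable.

\item In \cite[Cor.~5.3]{K}, Kustin deduces from Theorem~\ref{main} that $\cR/J$ is a domain, normal, or factorial exactly when $R_0$ is. That deduction does not involve the column space of $\bX$, so it applies unchanged after the present proof.
\end{enumerate}
\end{remarks}

\begin{thebibliography}{99}

\bibitem{Al} P.~Aluffi, {\em Shadows of blow-up algebras}, Tohoku Math. J. {\bf 56} (2004), 593--619.

\bibitem{Av} L.~Avramov, {\em A class of factorial domains}, Serdica {\bf 5} (1979), 378--379.

\bibitem{BH} W.~Bruns and J.~Herzog, {\em Cohen--Macaulay rings}, Cambridge Studies in Advanced Mathematics {\bf 39}, Cambridge University Press, 1993.

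\bibitem{BV} W.~Bruns and U.~Vetter, {\em Determinantal rings}, Lecture Notes in Mathematics {\bf 1327}, Springer, 1988.

\bibitem{DG} E.~De~Negri and E.~Gorla, {\em G-biliaison of ladder Pfaffian varieties}, arXiv:0809.3417.

\bibitem{F} J.~Fong, {\em Computing the $F$-pure threshold of flag varieties}, arXiv:2311.06908.

\bibitem{GN} S.~G\"unt\"urk\"un and U.~Nagel, {\em Constructing homogeneous Gorenstein ideals}, arXiv:1311.0327.

\bibitem{KL} H.~Kleppe and D.~Laksov, {\em The algebraic structure and deformation of Pfaffian schemes}, J. Algebra {\bf 64} (1980), 167--189.

\bibitem{K} A.~Kustin, {\em An alternating matrix and a vector, with application to Aluffi algebras}, arXiv:1512.08287.

\bibitem{KM} A.~Kustin and M.~Miller, {\em Constructing big Gorenstein ideals from small ones}, J. Algebra {\bf 85} (1983), 303--322.

\bibitem{PR} S.~Papadakis and M.~Reid, {\em Kustin--Miller unprojection without complexes}, J. Algebraic Geom. {\bf 13} (2004), 563--577; arXiv:math/0011094.

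\bibitem{RS} Z.~Ramos and A.~Simis, {\em An analogue of the Aluffi algebra for modules}, arXiv:1601.02674.

\end{thebibliography}

\end{document}
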